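\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Per}{Per}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=*,itemsep=3pt,topsep=5pt}

\title[Regular polygons and the Monge--Amp\`ere eigenvalue]
{Regular polygons maximize the Monge--Amp\`ere eigenvalue at a given area and minimize it at a given perimeter}
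\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the P\'olya--Szeg\H{o} polygon problem for the Monge--Amp\`ere operator for every number $N$ of sides. Among convex polygons with at most $N$ sides, the affine images of the regular $N$-gon are the only maximizers of the Monge--Amp\`ere eigenvalue at a given area, and the regular $N$-gon is the only minimizer at a given perimeter. The second statement follows from a stronger, affine invariant inequality for the area of the polar polygon. The same results hold for all the equations $\det D^2u=\kappa|u|^p$ with $p\geq0$, including the torsion problem. The proofs transplant the solution on the regular polygon in the variable of the normal direction, once as a test function and once as a calibration.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}\label{sec:intro}

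This paper identifies the convex $N$-gons with the largest Monge--Amp\`ere eigenvalue at a given area, and those with the smallest one at a given perimeter, for every $N\geq3$.

\medskip
On a bounded convex domain $\Omega\subset\R^2$, there is exactly one constant $\lambda=\lambda[\Omega]>0$ for which
\begin{equation}\label{eq:evp}
 \det D^2u=\lambda|u|^2\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
\end{equation}
has a nonzero convex solution. This is the Monge--Amp\`ere eigenvalue. For smooth uniformly convex domains, it was introduced by Lions \cite{Lions} and characterized variationally by Tso \cite{Tso90}. The theory for general convex domains, and in particular for polygons, is due to Le \cite{Le}.

\medskip
The eigenvalue satisfies two isoperimetric inequalities, which go in opposite directions. At a given perimeter, disks minimize it, by the symmetrization of Talenti \cite{Talenti} and Tso \cite{Tso89}. At a given area, ellipses maximize it, by Brandolini--Nitsch--Trombetti \cite{BNT} and Le \cite[Theorem 1.4]{Le}. A recent account of both is in \cite[Section 2]{ABI}.

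\medskip
Gu \cite{Gu} proved that triangles minimize $\lambda[\Omega]$ at a given area, which is the planar case of a conjecture of Le \cite[Conjecture 1.5]{Le}. This gives the lower end of the range of the eigenvalue on convex $N$-gons of a given area. We find the upper end, and we solve the corresponding problem for the perimeter. These are the two Monge--Amp\`ere forms of the question that P\'olya and Szeg\H{o} \cite{PS} asked for the Laplacian.

\medskip
Our method applies to a whole family of equations. Fix $p\geq0$. A \emph{normalized solution} on $\Omega$ is a convex function $u\in C(\overline\Omega)\cap C^\infty(\Omega)$ such that, for some constant $\kappa>0$,
\begin{equation}\label{eq:normalized}
 \det D^2u=\kappa|u|^p\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,\qquad \min_{\Omega}u=-1.
\end{equation}
Such a function exists on every bounded convex domain, by \cite[Theorem 1.1]{Le} for $p=2$ and by \cite[Section 4 and Proposition 2.8]{Le} for $p\ne2$. It is unique; see \cite{Le} for $p=2$ and Zhou \cite{Zhou} for $p>2$. Corollary \ref{cor:relaxed} below contains a proof of uniqueness for all $p$. We set
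\begin{equation}\label{eq:lambda-p}
 \lambda_p[\Omega]=\frac{\int_\Omega|u|\det D^2u\dd x}{\|u\|_{L^{p+1}(\Omega)}^3}.
\end{equation}
Then $\lambda_2[\Omega]=\lambda[\Omega]$. Also $1/\lambda_0[\Omega]=\|v\|_{L^1(\Omega)}^2$ is the Monge--Amp\`ere torsional rigidity, where $v$ is the convex solution of $\det D^2v=1$ with zero boundary values.

\medskip
In the next three theorems, $p\geq0$ and $N\geq3$ are arbitrary, $P$ is a convex polygon with at most $N$ sides, and $R$ is a regular $N$-gon.

\begin{theorem}[Affinely regular polygons are the maximizers at a given area]\label{thm:area}
If $|P|=|R|$, then
\[
 \lambda_p[P]\leq\lambda_p[R].
\]
Equality holds if and only if $P$ is an affine image of $R$.
\end{theorem}

\begin{theorem}[Regular polygons are the minimizers at a given perimeter]\label{thm:perimeter}
If $\Per(P)=\Per(R)$, then
\[
 \lambda_p[P]\geq\lambda_p[R].
\]
Equality holds if and only if $P$ is congruent to $R$.
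\end{theorem}

Theorem \ref{thm:perimeter} comes from an affine invariant statement. For a convex domain or convex body $\Omega$, let
\[
 \Omega^*=\{\xi\in\R^2:\xi\cdot(x-x_\Omega)\leq1\text{ for all }x\in\Omega\}
\]
be its polar about the Santal\'o point $x_\Omega$. This is the interior point for which the polar has least area, and the centroid of $\Omega^*$ is the origin \cite[Section 10.5]{Sch}.

\begin{theorem}[Affinely regular polygons are the minimizers at a given polar area]\label{thm:polar}
If $|P^*|=|R^*|$, then
\[
 \lambda_p[P]\geq\lambda_p[R].
\]
Equality holds if and only if $P$ is an affine image of $R$.
\end{theorem}

In particular, if $T$ is a triangle and $|T|=|P|=|R|$, then Gu's theorem and Theorem \ref{thm:area} give the two sharp bounds
\[
 \lambda[T]\leq\lambda[P]\leq\lambda[R].
\]
Taking for $P$ a regular $(N-1)$-gon, we also see that the eigenvalue of the regular $N$-gon increases strictly with $N$ at a given area and decreases strictly with $N$ at a given perimeter.

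\medskip
The polygon problem has a long history for other operators. For the first Dirichlet eigenvalue of the Laplacian, P\'olya and Szeg\H{o} settled triangles and quadrilaterals by Steiner symmetrization, which in general creates new vertices when $N\geq5$. Cheng--Gui--Hu--Li \cite{CGHL} treated convex polygons with sufficiently many sides. The recent preprints of Wang \cite{Wang} and Li \cite{Li} present proofs of the full conjecture. Both partition the polygon into convex cells. We partition the circle of normal directions instead, and we use none of their results. The problem for logarithmic capacity was solved by Solynin--Zalgaller \cite{SZ}.

\medskip
For the Monge--Amp\`ere eigenvalue, the concavity along parallel chord movements proved in \cite{Gu} yields the inequality of Theorem \ref{thm:area} when $N=4$, after two Steiner symmetrizations. It meets the same obstruction when $N\geq5$. The argument closest to ours is that of \cite{BNT}, which combines test functions having homothetic level sets with the Blaschke--Santal\'o inequality. That comparison cannot be sharp for polygons, because the solution on a polygon has smooth level curves. In place of the Blaschke--Santal\'o inequality, our proof of Theorem \ref{thm:area} uses its polygonal version, due to Meyer--Reisner \cite{MR}.

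\medskip
The proofs have three parts.
\begin{enumerate}
\item We write \eqref{eq:lambda-p} in terms of the support functions of the sublevel sets. The resulting quotient makes sense for families of functions that are not support functions. We bound it from below using a family of convex bodies, which we call a calibration. See Proposition \ref{prop:calibration}.
\item For Theorem \ref{thm:area}, we parametrize the normal directions by the area swept out in the polar polygon. In this variable, the integrands no longer depend on the polygon. A dissymmetrization in the spirit of Dubinin \cite{Dubinin} then carries the solution on $R$ to a test family for $P$. Convexity may be lost, but (i) does not require it. See Lemmas \ref{lem:coordinates} and \ref{lem:dissym}.
\item For Theorem \ref{thm:polar}, we cut each level curve of the solution on $R$ into $N$ congruent arcs. We assemble affine copies of one arc into a new curve adapted to $P$. The curve closes because $P^*$ has its centroid at the origin. The new curves enclose at least as much area as the old ones, and they form a calibration. See Lemma \ref{lem:arcs}.
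\end{enumerate}

All domains below are bounded, open, convex subsets of $\R^2$. A convex body is the closure of such a domain, $|E|$ is the area of $E$, and $B$ is the closed unit disk. We write $\T=\R/2\pi\Z$ and $\nu(\theta)=(\cos\theta,\sin\theta)$. The support function of a set $L$ is $h_L(\theta)=\sup_{x\in L}x\cdot\nu(\theta)$. For an invertible matrix $S$ and $b\in\R^2$, a change of variables in \eqref{eq:normalized} and \eqref{eq:lambda-p} gives
\begin{equation}\label{eq:affine}
 \lambda_p[S\Omega+b]=|\det S|^{-\frac{p+4}{p+1}}\lambda_p[\Omega].
\end{equation}
We also have $|(S\Omega+b)^*|=|\det S|^{-1}|\Omega^*|$. These two formulas prove the ``if'' parts of the three theorems.

\medskip
We quote two results on the volume product. The first is the planar Blaschke--Santal\'o inequality \cite[Section 10.5]{Sch}. The second is the theorem of Meyer--Reisner \cite{MR}; see also \cite[Theorem 4.1]{AFZ}.

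\begin{lemma}[Volume product]\label{lem:product}\leavevmode
\begin{enumerate}
\item Every convex body $L\subset\R^2$ satisfies $|L|\,|L^*|\leq\pi^2$, with equality only for ellipses.
\item If $P$ is a convex polygon with at most $N$ sides and $R$ is a regular $N$-gon, then $|P|\,|P^*|\leq|R|\,|R^*|$, with equality only if $P$ is an affine image of $R$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Organization of the paper.} Section \ref{sec:energy} proves the energy estimate by calibrations on an arbitrary convex domain. Theorem \ref{thm:area} is proved in Section \ref{sec:area}. Theorems \ref{thm:polar} and \ref{thm:perimeter} are proved in Section \ref{sec:polar}.

\section{Monge--Amp\`ere energy, support functions, and calibrations}\label{sec:energy}

The main result of this section is Proposition \ref{prop:calibration}, which gives both the upper and the lower bounds for $\lambda_p$. Polygons play no role here.

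\subsection{Minkowski's inequality without convexity}

For Lipschitz functions $f,g$ on $\T$, put
\[
 A(f,g)=\frac12\int_\T(fg-f'g')\dd\theta,\qquad A(f)=A(f,f).
\]
For a convex body $L$, we have $A(h_L)=|L|$, and the distribution $h_L+h_L''$ is the image of the arclength on $\partial L$ under the Gauss map \cite{Sch}. If this measure has a density $\varrho$, we call $\varrho$ the \emph{radius of curvature} of $L$. In that case
\begin{equation}\label{eq:mixed}
 A(f,h_L)=\frac12\int_\T f\varrho\dd\theta,\qquad\int_\T\varrho\,\nu\dd\theta=0.
\end{equation}
The classical proof of Minkowski's mixed area inequality from Wirtinger's inequality needs only one of the two functions to be a support function.

\begin{lemma}\label{lem:minkowski}
Let $L$ be a convex body with radius of curvature $\varrho$. Let $f\geq0$ be Lipschitz on $\T$ with $A(f)>0$. Then
\[
 \frac12\int_\T f\varrho\dd\theta\geq\sqrt{A(f)\,|L|}.
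\]
\end{lemma}

\begin{proof}
Since $\int_\T h_L\dd\theta=\Per(L)>0$, there is $t_0$ such that $f-t_0h_L$ has mean zero. Wirtinger's inequality gives $A(f-t_0h_L)\leq0$. Hence the polynomial $t\mapsto|L|t^2-2A(f,h_L)t+A(f)$ has a real root, and $A(f,h_L)^2\geq A(f)|L|$. Finally, $A(f,h_L)\geq0$ by \eqref{eq:mixed}.
\end{proof}

\subsection{Support functions of the sublevel sets}

\begin{definition}\label{def:path}
A \emph{path} is a continuous function $h=h(s,\theta)$ on $[0,1]\times\T$ such that:
\begin{enumerate}
\item $h$ is locally Lipschitz on $(0,1)\times\T$, $h(0,\cdot)=0$, and $\partial_sh>0$ almost everywhere;
\item $s\mapsto A(h(s,\cdot))$ is positive and continuous on $(0,1)$.
\end{enumerate}
Its energy, mass and quotient are
\begin{equation}\label{eq:EMQ}
\begin{gathered}
 E[h]=\frac12\int_0^1\!\!\int_\T(\partial_sh)^{-2}\dd\theta\dd s,\qquad
 M[h]=(p+1)\int_0^1(1-s)^pA(h(s,\cdot))\dd s,\\
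 \cQ[h]=E[h]\,M[h]^{-\frac3{p+1}}.
\end{gathered}
\end{equation}
\end{definition}

A path is nonnegative, and it is nondecreasing and absolutely continuous in $s\in[0,1]$. We have $0<M[h]<\infty$, while $E[h]$ may be infinite. The functions $h(s,\cdot)$ need not be support functions.

\medskip
Let $u$ be a normalized solution on $\Omega$. Since $D^2u>0$ in $\Omega$, it has a single minimum point $x_0$. For $0\leq s\leq1$, set
\[
 K_s=\{x\in\overline\Omega:u(x)\leq s-1\}-x_0,\qquad k(s,\theta)=h_{K_s}(\theta).
\]
We call $k$ the \emph{path of $u$}. Such coordinates are standard for functions with convex level sets; see \cite{LoS}. For $0<s<1$, the curve $\partial K_s$ is smooth and has positive curvature. Let $\varrho(s,\cdot)$ be its radius of curvature, and put
\[
 a(s)=|K_s|,\qquad e(s)=\frac12\int_\T(\partial_sk)^{-2}\dd\theta.
\]

\begin{lemma}\label{lem:levels}
The function $k$ is a path. It is smooth with $\partial_sk>0$ for $0<s<1$, and $k(1,\cdot)=h_{\Omega-x_0}$. Moreover,
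\begin{gather}
 (\partial_sk)^{-3}(s,\theta)=3\kappa\int_0^s(1-t)^p\varrho(t,\theta)\dd t,\label{eq:pde}\\
 e'(s)=\kappa(1-s)^pa'(s)>0,\qquad e(0^+)=a(0^+)=0,\label{eq:ea}\\
 E[k]=\int_\Omega|u|\det D^2u\dd x=\kappa M[k],\qquad M[k]=\int_\Omega|u|^{p+1}\dd x.\label{eq:EM}
\end{gather}
In particular, $\cQ[k]$ is the quotient in \eqref{eq:lambda-p}.
\end{lemma}

\begin{proof}
We may assume $x_0=0$. The sets $K_s$ vary continuously from $\{0\}$ to $\overline\Omega$, so $k$ is continuous. Let $X(s,\theta)$ be the point of $\partial K_s$ with outer normal $\nu(\theta)$. Since $Du\ne0$ away from the origin and the level curves have positive curvature, $X$ is a diffeomorphism from $(0,1)\times\T$ onto $\Omega\setminus\{0\}$. We have $k=X\cdot\nu$ and $\partial_\theta X=\varrho\,\nu'$. Differentiating $u(X)=s-1$ in $s$ gives
\[
 \partial_sk=\frac1{v},\qquad\text{where }v=|Du(X)|.
\]
Thus $k$ is a path.

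The Jacobian of $X$ is $\varrho/v$, and that of $Du(X)=v\,\nu$ is $v\,\partial_sv$. The equation \eqref{eq:normalized} therefore reads
\begin{equation}\label{eq:jacobian}
 v\,\partial_sv=\kappa(1-s)^p\,\frac{\varrho}{v}.
\end{equation}
Also $v\to0$ uniformly as $s\to0$. Multiplying \eqref{eq:jacobian} by $3v$ and integrating in $s$ gives \eqref{eq:pde}. Integrating \eqref{eq:jacobian} in $\theta$ gives \eqref{eq:ea}, and a further integration in $s$ gives $e(s)=\int_{K_s}\det D^2u\dd x$. Since $K_s=\{|u|\geq1-s\}$, the layer cake formula yields \eqref{eq:EM}.
\end{proof}

\subsection{The energy estimate}

We keep the notation attached to $u$.

\begin{definition}\label{def:calibration}
A \emph{calibration} for $u$ is a family of convex bodies $L_s$, $0<s<1$, with jointly measurable radii of curvature $\tilde\varrho(s,\theta)$, such that for all $s\in(0,1)$,
\begin{equation}\label{eq:calibration}
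 |L_s|\geq a(s),\qquad\frac12\int_\T m(s,\theta)^{2/3}\dd\theta=e(s),
\end{equation}
where
\[
 m(s,\theta)=3\kappa\int_0^s(1-t)^p\tilde\varrho(t,\theta)\dd t.
\]
\end{definition}

By \eqref{eq:pde}, the sets $K_s$ themselves form a calibration. For that calibration, the next proposition is a tangent form of Salani's Brunn--Minkowski inequality \cite{Salani}, extended to nonconvex paths. The levels are matched by mass, as in the proof of the Brunn--Minkowski inequality by Henstock--Macbeath \cite{HM}.

\begin{proposition}\label{prop:calibration}
Let $(L_s)$ be a calibration for $u$, and let $h$ be a path with
\begin{equation}\label{eq:boundary}
 \int_\T h(1,\theta)\tilde\varrho(s,\theta)\dd\theta=\int_\T k(1,\theta)\varrho(s,\theta)\dd\theta\qquad\text{for all }s\in(0,1).
\end{equation}
Then $\cQ[h]\geq\cQ[k]$. If equality holds, then $|L_s|=a(s)$ for almost every $s$, and $(\partial_sh)^{-3}=m$ almost everywhere.
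\end{proposition}

\begin{proof}
We may assume $E[h]<\infty$. Put $\gamma=(M[k]/M[h])^{1/(p+1)}$. The inequality to be proved is
\begin{equation}\label{eq:goal}
 \gamma^3E[h]\geq E[k].
\end{equation}
By \eqref{eq:EM},
\begin{equation}\label{eq:mass}
 \kappa\int_0^1(1-s)^pa(s)\dd s=\frac{E[k]}{p+1}.
\end{equation}

\medskip
\emph{Step 1. Matching the levels.}
Define $\sigma:[0,1]\to[0,1]$ by
\[
 \gamma^{p+1}\int_0^{\sigma(s)}(1-t)^pA(h(t,\cdot))\dd t=\int_0^s(1-t)^pa(t)\dd t.
\]
By the choice of $\gamma$, this is an increasing homeomorphism of $[0,1]$. It is a $C^1$ diffeomorphism of $(0,1)$. Set $g(s,\theta)=h(\sigma(s),\theta)$ and
\[
 r(s)=\sqrt{\frac{A(g(s,\cdot))}{a(s)}},\qquad y(s)=\gamma\,\frac{1-\sigma(s)}{1-s},\qquad z(s)=\gamma\,\sigma'(s).
\]
Differentiating the definition of $\sigma$ gives $r^2y^pz=1$. By the weighted arithmetic--geometric mean inequality,
\begin{equation}\label{eq:amgm}
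 2r+py+z\geq p+3,
\end{equation}
and equality forces $z=1$.

\medskip
\emph{Step 2. An identity from the boundary condition.}
For each $\theta$, the functions $g$ and $m$ are integrals from $0$ to $s$ of nonnegative functions. By Tonelli's theorem,
\begin{equation}\label{eq:product-rule}
 g(1,\theta)\,m(1,\theta)=\int_0^1g\,\partial_sm\dd s+\int_0^1m\,\partial_sg\dd s.
\end{equation}
The same formula holds for $k$ and the right-hand side $m_0$ of \eqref{eq:pde}. Using \eqref{eq:mixed} and \eqref{eq:mass}, we find
\[
 \frac12\int_\T k(1,\theta)\,m_0(1,\theta)\dd\theta=3\kappa\int_0^1(1-s)^pa\dd s+E[k]=\frac{p+4}{p+1}\,E[k].
\]
By \eqref{eq:boundary}, the left-hand side equals $\frac12\int_\T g(1,\theta)m(1,\theta)\dd\theta$. Hence \eqref{eq:product-rule} gives
\begin{equation}\label{eq:split}
 \frac{p+4}{p+1}\,E[k]=I_1+I_2,
\end{equation}
where
\[
 I_1=\frac12\int_0^1\!\!\int_\T g\,\partial_sm\dd\theta\dd s,\qquad
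 I_2=\frac12\int_0^1\!\!\int_\T m\,\partial_sg\dd\theta\dd s.
\]

\medskip
\emph{Step 3. Lower bounds for the two terms.}
By Lemma \ref{lem:minkowski} and the first condition in \eqref{eq:calibration},
\begin{equation}\label{eq:I1}
 I_1\geq3\kappa\int_0^1(1-s)^p\sqrt{A(g(s,\cdot))\,|L_s|}\dd s\geq3\kappa\int_0^1(1-s)^p\,a\,r\dd s.
\end{equation}
Next put $H=(\partial_sh)(\sigma(s),\theta)$, so that $\partial_sg=\sigma'H$ almost everywhere. We have
\begin{equation}\label{eq:pointwise}
 2Hm+\gamma^3H^{-2}\geq3\gamma\,m^{2/3},
\end{equation}
with equality only if $m=\gamma^3H^{-3}$. Multiply by $\sigma'/4$, integrate, and use the second condition in \eqref{eq:calibration}. This gives
\begin{equation}\label{eq:I2}
 I_2+\frac{\gamma^3}{2}E[h]\geq\frac32\int_0^1z\,e\dd s.
\end{equation}
The function $\chi=\gamma(1-\sigma)(1-s)^p$ decreases to zero as $s\to1$, and $-\chi'=(1-s)^p(py+z)$. We integrate by parts twice, which is again an application of Tonelli's theorem. By \eqref{eq:ea},
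\begin{equation}\label{eq:parts}
 \int_0^1z\,e\dd s=\gamma\int_0^1(1-\sigma)\,e'\dd s=\kappa\int_0^1\chi\,a'\dd s=\kappa\int_0^1(1-s)^p\,a\,(py+z)\dd s.
\end{equation}

\medskip
\emph{Step 4. Conclusion.}
We combine \eqref{eq:split}, \eqref{eq:I1}, \eqref{eq:I2} and \eqref{eq:parts}, and then use \eqref{eq:amgm} and \eqref{eq:mass}:
\[
 \frac{p+4}{p+1}E[k]+\frac{\gamma^3}{2}E[h]
 \geq\frac{3\kappa}2\int_0^1(1-s)^p\,a\,(2r+py+z)\dd s
 \geq\frac{3(p+3)}{2(p+1)}E[k].
\]
Since $\frac{3(p+3)}{2(p+1)}-\frac{p+4}{p+1}=\frac12$, this is \eqref{eq:goal}.

Suppose that equality holds. Then \eqref{eq:I1} gives $|L_s|=a(s)$ for almost every $s$. Equality in \eqref{eq:amgm} gives $\gamma\sigma'=1$, so $\gamma=1$ and $\sigma(s)=s$. Equality in \eqref{eq:pointwise} now gives $m=(\partial_sh)^{-3}$ almost everywhere.
\end{proof}

The first consequence is that nonconvex paths are admissible competitors.

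\begin{corollary}\label{cor:relaxed}
Let $k$ be the path of a normalized solution on $\Omega$. If $h$ is a path and $h(1,\cdot)$ is the support function of a translate of $\Omega$, then $\cQ[h]\geq\cQ[k]$, with equality only if $h=k$. In particular, the normalized solution on $\Omega$ is unique.
\end{corollary}

\begin{proof}
Take $L_s=K_s$. Condition \eqref{eq:boundary} holds by the second identity in \eqref{eq:mixed}. In the case of equality, $\partial_sh=\partial_sk$ almost everywhere by \eqref{eq:pde}. Both paths vanish at $s=0$, so $h=k$.

Now take two normalized solutions, with minimum points $x_0$ and $x_1$. Applying the inequality in both directions shows that their paths have the same quotient, and hence coincide. At $s=1$ we get $\Omega-x_0=\Omega-x_1$, so $x_0=x_1$. The two solutions therefore have the same sublevel sets.
\end{proof}

\section{Proof of Theorem \ref{thm:area}}\label{sec:area}

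We fix some notation for this section and the next. Put $\omega=\pi/N$. By \eqref{eq:affine}, we may apply a similarity to both polygons and assume that
\[
 R=\{x:x\cdot\nu(2j\omega)<1\text{ for all }j\in\Z\}.
\]
From now on, $u$ is the normalized solution on $R$, and $\kappa,K_s,k,\varrho,a,e$ refer to $u$. By uniqueness, $u$ has all the symmetries of $R$. Hence its minimum point is the origin, and $k(s,\cdot)$ is even and $2\omega$-periodic. We set
\[
 \alpha(s)=k(s,0),\qquad d=\sin2\omega,
\]
so that $2|R^*|=Nd$.

Translate $P$ so that its Santal\'o point is the origin. Let $b_1,\dots,b_n$ be the vertices of $P^*$ in counterclockwise order, with $b_{n+1}=b_1$. They are outer normals of the sides of $P$, and $n\leq N$. Put
\begin{equation}\label{eq:di}
 d_i=\det(b_i,b_{i+1})>0,\qquad\text{so that}\qquad\sum_{i=1}^nd_i=2|P^*|.
\end{equation}
Let $\Theta_i\subset\T$ be the arc of directions from $b_i$ to $b_{i+1}$. It consists of the outer normals at one vertex of $P$, so $h_P''=-h_P$ in its interior.

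\subsection{Coordinates on the polar polygon}

For $q\in[0,d_i]$, let $\theta_i(q)\in\Theta_i$ be the direction of the point
\[
 \xi_i(q)=b_i+\frac{q}{d_i}(b_{i+1}-b_i)\in\partial P^*.
\]
To a function $f$ on $\T$ we associate its \emph{profiles}
\[
 F_i(q)=\frac{f(\theta_i(q))}{h_P(\theta_i(q))},\qquad0\leq q\leq d_i.
\]

\begin{lemma}\label{lem:coordinates}
If $f$ is measurable and positive almost everywhere, then
\begin{equation}\label{eq:coord-energy}
 \int_\T f^{-2}\dd\theta=\sum_{i=1}^n\int_0^{d_i}F_i^{-2}\dd q.
\end{equation}
If $f$ is Lipschitz and $F_i(0)=F_i(d_i)=c$ for all $i$, then
\begin{equation}\label{eq:coord-area}
 A(f)=c^2|P|-\frac12\sum_{i=1}^n\int_0^{d_i}(F_i')^2\dd q.
\end{equation}
\end{lemma}

\begin{proof}
We have $\det(\xi_i,\xi_i')=1$ and $|\xi_i|=1/h_P(\theta_i)$. Hence $\dd\theta=h_P^2\dd q$, which proves \eqref{eq:coord-energy}.

Write $f=h_PF$ on $\Theta_i$, and let primes denote derivatives in $\theta$. Since $h_P''=-h_P$,
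\[
 f^2-(f')^2=-\bigl(h_Ph_P'F^2\bigr)'-h_P^2(F')^2.
\]
The integral of $h_P^2(F')^2$ over $\Theta_i$ equals $\int_0^{d_i}(\mathrm{d}F_i/\mathrm{d}q)^2\dd q$. The sum of the boundary terms is $c^2$ times its value for $F\equiv1$, and that value is $2A(h_P)=2|P|$. This proves \eqref{eq:coord-area}.
\end{proof}

We apply the lemma to $R$ in place of $P$. By symmetry, all $N$ profiles of $k(s,\cdot)$ are equal to one function $G(s,q)$, $0\leq q\leq d$. This function is continuous, and it is smooth with $\partial_sG>0$ for $0<s<1$. It satisfies
\[
 G(s,q)=G(s,d-q),\qquad G(s,0)=\alpha(s),\qquad G(0,q)=0,\qquad G(1,q)=1.
\]
Therefore
\begin{equation}\label{eq:regular}
 e(s)=N\int_0^{d/2}(\partial_sG)^{-2}\dd q,\qquad
 a(s)=\alpha(s)^2|R|-N\int_0^{d/2}(\partial_qG)^2\dd q.
\end{equation}

\subsection{Dissymmetrization}

The next lemma distributes $N$ copies of one profile among $n$ intervals of unequal lengths without increasing any slope.

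\begin{lemma}\label{lem:dissym}
Let $D=|P^*|/N$. There are piecewise affine maps $\psi_i:[0,d_i]\to[0,D]$ with $\psi_i(0)=\psi_i(d_i)=0$ and Lipschitz constant at most $1$ such that, for every continuous function $\Phi$ on $[0,D]$,
\begin{equation}\label{eq:pushforward}
 \sum_{i=1}^n\int_0^{d_i}\Phi(\psi_i(q))\dd q=2N\int_0^D\Phi(q)\dd q.
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
 \varphi(t)=\frac1N\sum_{j=1}^n\min\Bigl\{t,\frac{d_j}2\Bigr\},\qquad
 \psi_i(q)=\varphi\bigl(\min\{q,d_i-q\}\bigr).
\]
Except at finitely many points, $N\varphi'(t)$ is the number of indices $j$ with $d_j/2>t$. Since $n\leq N$, we have $0\leq\varphi'\leq1$. Also $\varphi(0)=0$, and $\varphi(t)=D$ for large $t$ by \eqref{eq:di}. The left-hand side of \eqref{eq:pushforward} equals
\[
 2\sum_{i=1}^n\int_0^{d_i/2}\Phi(\varphi(t))\dd t=2N\int_0^\infty\Phi(\varphi(t))\,\varphi'(t)\dd t=2N\int_0^D\Phi(q)\dd q.\qedhere
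\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
Since $|P|=|R|$, Lemma \ref{lem:product}(ii) gives $|P^*|\leq|R^*|$. Thus $D\leq d/2$, and $D<d/2$ unless $P$ is an affine image of $R$.

Let $h(s,\cdot)$ be the function on $\T$ whose profiles with respect to $P$ are
\[
 F_i(s,q)=G(s,\psi_i(q)).
\]
Every profile equals $\alpha(s)$ at both endpoints. Hence $h$ is well defined and continuous, and it is locally Lipschitz for $0<s<1$. Moreover, $h(0,\cdot)=0$, $h(1,\cdot)=h_P$, and $\partial_sh>0$.

By \eqref{eq:coord-area},
\[
 A(h(s,\cdot))=\alpha(s)^2|P|-\frac12\sum_{i=1}^n\int_0^{d_i}(\partial_qG)^2(s,\psi_i(q))\,\psi_i'(q)^2\dd q,
\]
which is continuous in $s\in(0,1)$. Using $|\psi_i'|\leq1$, \eqref{eq:pushforward} and \eqref{eq:regular}, we get
\[
 A(h(s,\cdot))\geq\alpha(s)^2|R|-N\int_0^D(\partial_qG)^2\dd q\geq a(s)>0.
\]
Thus $h$ is a path and $M[h]\geq M[k]$. In the same way, \eqref{eq:coord-energy} gives
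\[
 \frac12\int_\T(\partial_sh)^{-2}\dd\theta=N\int_0^D(\partial_sG)^{-2}\dd q\leq e(s).
\]
Hence $E[h]\leq E[k]<\infty$, and $E[h]<E[k]$ if $D<d/2$. Corollary \ref{cor:relaxed}, applied on $P$, now yields
\[
 \lambda_p[P]\leq\cQ[h]\leq\cQ[k]=\lambda_p[R].
\]
The second inequality is strict unless $P$ is an affine image of $R$.
\end{proof}

\section{Proofs of Theorems \ref{thm:polar} and \ref{thm:perimeter}}\label{sec:polar}

We now use Proposition \ref{prop:calibration} in the other direction. The path will be that of the solution on $P$, and the calibration will be built from the solution on $R$.

\subsection{The sublevel sets on the regular polygon}

We need one qualitative property of $k$. The proof is by polarization (see \cite{Dubinin}) in the normal variable, and it requires no information on $u$ near the corners.

\begin{lemma}\label{lem:disk}
For $0<s<1$, we have $\alpha(s)B\subset K_s$.
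\end{lemma}

\begin{proof}
Fix $\beta\in(0,\omega)$. For $\theta\in[\beta-\omega,\beta]$, let $\bar\theta=2\beta-\theta\in[\beta,\beta+\omega]$, and define
\[
 h(s,\theta)=\min\{k(s,\theta),k(s,\bar\theta)\},\qquad
 h(s,\bar\theta)=\max\{k(s,\theta),k(s,\bar\theta)\}.
\]
The two values agree when $\theta=\beta$. By the periodicity of $k$, they also agree when $\theta=\beta-\omega$. So $h$ extends to a continuous function that is $2\omega$-periodic in $\theta$ and locally Lipschitz for $0<s<1$.

At each pair of points $\theta,\bar\theta$, the values of $k$ are either kept or exchanged. Almost everywhere, the same then happens to $\partial_sk$ and $|\partial_\theta k|$. Hence $A(h(s,\cdot))=a(s)$ for every $s$, the function $h$ is a path, and $\cQ[h]=\cQ[k]$.

We claim that $h(1,\cdot)=h_R$. Let $t(\theta)\in[0,\omega]$ be the distance from $\theta$ to $2\omega\Z$. Then $h_R=\cos(\omega-t)/\cos\omega$ is an increasing function of $t$. For $\theta\in[\beta-\omega,\beta]$,
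\[
 t(\bar\theta)=\min\{2\beta-\theta,\ 2\omega-2\beta+\theta\}\geq|\theta|=t(\theta).
\]
Thus $h_R(\theta)\leq h_R(\bar\theta)$, which proves the claim.

The equality case of Corollary \ref{cor:relaxed} gives $h=k$. At $\theta=0$, this says that $k(s,0)\leq k(s,2\beta)$. Since $\beta\in(0,\omega)$ was arbitrary, $k(s,\cdot)\geq\alpha(s)$ on $\T$.
\end{proof}

\subsection{A calibration made of affine copies of one arc}

In this subsection we assume $|P^*|=|R^*|$. Put $\delta_i=d_i/d$. Then
\begin{equation}\label{eq:delta}
 \sum_{i=1}^n\delta_i=N,\qquad\sum_{i=1}^n\delta_i^3\geq N,\qquad\sum_{i=1}^n\delta_i(b_i+b_{i+1})=0.
\end{equation}
The first relation is \eqref{eq:di}. The second follows from $\sum\delta_i^3\geq N^3/n^2$ and $n\leq N$. The third says that the centroid of $P^*$ is the origin.

Let $J$ be the counterclockwise rotation by $\pi/2$. Define linear maps $T_i$ and $S_i$ by
\[
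 T_i\nu(0)=b_i,\qquad T_i\nu(2\omega)=b_{i+1},\qquad S_i=\delta_i\,JT_iJ^{-1}.
\]
Then $\det T_i=\delta_i$ and $\det S_i=\delta_i^3$. For $\theta\in[0,2\omega]$, write
\[
 T_i\nu(\theta)=w_i(\theta)\,\nu(\vartheta_i(\theta)),\qquad w_i>0.
\]
The map $\vartheta_i$ is a diffeomorphism from $[0,2\omega]$ onto $\Theta_i$, and
\begin{equation}\label{eq:change}
 \vartheta_i'=\frac{\delta_i}{w_i^2},\qquad h_P\circ\vartheta_i=\frac{h_R}{w_i}.
\end{equation}
The first identity follows from $\det(T_i\nu,T_i\nu')=\delta_i$. The second holds because $T_i$ maps the point $\nu/h_R$ of $\partial R^*$ to a point of $\partial P^*$.

The following construction is modeled on the curvature image of a convex body \cite{Lutwak}, in which the Santal\'o point also supplies the closing condition.

\begin{lemma}\label{lem:arcs}
Let $K$ be a convex body with all the symmetries of $R$, whose boundary is smooth with positive curvature. Let $\varrho_K$ be its radius of curvature, and let $c=h_K(0)$. There is a convex body $\cT K$ whose radius of curvature is given by
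\begin{equation}\label{eq:radius}
 \varrho_{\cT K}\circ\vartheta_i=w_i^3\,\varrho_K\quad\text{on }(0,2\omega),\qquad1\leq i\leq n.
\end{equation}
Its area is
\begin{equation}\label{eq:area-T}
 |\cT K|=c^2|\cT B|+\Bigl(\frac1N\sum_{i=1}^n\delta_i^3\Bigr)\bigl(|K|-\pi c^2\bigr).
\end{equation}
Moreover, $|\cT B|\geq\pi$, with equality only if $P$ is an affine image of $R$.
\end{lemma}

\begin{proof}
\emph{Step 1. Construction.}
We have $\nu(2\omega)-\nu(0)=\tan\omega\,J(\nu(0)+\nu(2\omega))$. Hence
\[
 S_i\bigl(\nu(2\omega)-\nu(0)\bigr)=\delta_i\tan\omega\,J(b_i+b_{i+1}).
\]
By \eqref{eq:delta}, these vectors sum to zero. So there are points $\zeta_1,\dots,\zeta_n,\zeta_{n+1}=\zeta_1$, independent of $K$, with $\zeta_{i+1}-\zeta_i=S_i(\nu(2\omega)-\nu(0))$.

Let $X(\theta)$ be the point of $\partial K$ with outer normal $\nu(\theta)$, so that $X'=\varrho_K\,J\nu$. By symmetry, $X(2j\omega)=c\,\nu(2j\omega)$. Consider the arcs
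\[
 X_i(\theta)=c\,\zeta_i+S_i\bigl(X(\theta)-X(0)\bigr),\qquad0\leq\theta\leq2\omega.
\]
The arc $X_i$ runs from $c\,\zeta_i$ to $c\,\zeta_{i+1}$, and
\begin{equation}\label{eq:tangent}
 X_i'=\delta_i\,w_i\,\varrho_K\,J\nu(\vartheta_i).
\end{equation}
The $n$ arcs therefore form a closed curve whose unit tangent is continuous and turns counterclockwise, strictly monotonically, through a total angle $2\pi$. Such a curve bounds a convex body, which we call $\cT K$. By \eqref{eq:tangent} and \eqref{eq:change}, its radius of curvature at $\vartheta_i$ is $|X_i'|/\vartheta_i'=w_i^3\varrho_K$.

\medskip
\emph{Step 2. The area.}
The chords joining consecutive points $c\,\nu(2j\omega)$ cut $K$ into the polygon $cR^*$ and $N$ congruent caps. The chords of the arcs $X_i$ cut $\cT K$ into $n$ caps and the polygon $cZ$, where $Z$ has vertices $\zeta_i$. The $i$th cap of $\cT K$ is a translate of the image under $S_i$ of a cap of $K$. Thus
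\[
 |\cT K|=c^2|Z|+\Bigl(\frac1N\sum_{i=1}^n\delta_i^3\Bigr)\bigl(|K|-c^2|R^*|\bigr).
\]
Subtracting $c^2$ times the same identity for $B$ gives \eqref{eq:area-T}.

\medskip
\emph{Step 3. The image of the disk.}
Let $L$ be the translate of $\cT B$ whose Santal\'o point is the origin. By \eqref{eq:radius}, \eqref{eq:change} and \eqref{eq:delta},
\[
 \int_\T\varrho_L^{2/3}\dd\theta=2\omega\sum_{i=1}^n\delta_i=2\pi.
\]
H\"older's inequality and Lemma \ref{lem:product}(i) give the affine isoperimetric inequality
\[
 (2\pi)^3\leq\Bigl(\int_\T h_L\varrho_L\dd\theta\Bigr)^2\int_\T h_L^{-2}\dd\theta=8|L|^2|L^*|\leq8\pi^2|L|.
\]
Hence $|\cT B|\geq\pi$.

If equality holds, then $\cT B$ is an ellipse of area $\pi$. Its boundary shares an arc with that of a translate of the ellipse $S_iB$, so the two coincide. It follows that $\delta_i=1$ and $S_iB=S_1B$ for all $i$. Then $n=N$ and $T_iB=T_1B$, so each $T_1^{-1}T_i$ is a rotation. The points $T_1^{-1}b_i$ are therefore unit vectors separated by angles $2\omega$. Thus $P^*=T_1R^*$, and $P$ is a linear image of $R$.
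\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
Let $L_s=\cT K_s$, with radius of curvature $\tilde\varrho(s,\cdot)$. We check that $(L_s)$ is a calibration for $u$. By Lemma \ref{lem:disk}, $a(s)\geq\pi\alpha(s)^2$. So \eqref{eq:area-T} and \eqref{eq:delta} give
\begin{equation}\label{eq:gain}
 |L_s|\geq a(s)+\alpha(s)^2\bigl(|\cT B|-\pi\bigr)\geq a(s).
\end{equation}
The functions $w_i$ and $\vartheta_i$ do not depend on $s$. Hence \eqref{eq:radius} and \eqref{eq:pde} show that the function $m$ of Definition \ref{def:calibration} satisfies $m(s,\vartheta_i)=w_i^3(\partial_sk)^{-3}$. By \eqref{eq:change}, \eqref{eq:delta} and the periodicity of $k$,
\[
 \frac12\int_\T m^{2/3}\dd\theta=\frac12\sum_{i=1}^n\delta_i\int_0^{2\omega}(\partial_sk)^{-2}\dd\theta=e(s).
\]
This proves \eqref{eq:calibration}.

Let $h$ be the path of the normalized solution on $P$. Then $h(1,\cdot)$ is the support function of a translate of $P$. By \eqref{eq:mixed}, \eqref{eq:change} and \eqref{eq:radius},
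\[
 \int_\T h(1,\cdot)\,\tilde\varrho\dd\theta=\int_\T h_P\,\tilde\varrho\dd\theta
 =\sum_{i=1}^n\int_0^{2\omega}\frac{h_R}{w_i}\,w_i^3\varrho\,\frac{\delta_i}{w_i^2}\dd\theta
 =\int_\T h_R\,\varrho\dd\theta.
\]
This is \eqref{eq:boundary}. Proposition \ref{prop:calibration} gives
\[
 \lambda_p[P]=\cQ[h]\geq\cQ[k]=\lambda_p[R].
\]
If equality holds, then $|L_s|=a(s)$ for almost every $s$. By \eqref{eq:gain}, $|\cT B|=\pi$, and Lemma \ref{lem:arcs} shows that $P$ is an affine image of $R$.
\end{proof}

\subsection{From the polar area to the perimeter}

We no longer assume $|P^*|=|R^*|$. One elementary inequality remains.

\begin{lemma}\label{lem:perimeter}
We have $|P^*|\Per(P)^2\geq|R^*|\Per(R)^2$, with equality only if $P$ is a regular $N$-gon.
\end{lemma}

\begin{proof}
Let $2\omega_i\in(0,\pi)$ be the length of $\Theta_i$, so that $\sum\omega_i=\pi$. Let $\ell_i=1/|b_i|$ be the distance from the origin to the line of the $i$th side. On $\Theta_i$, the function $h_P$ solves $h_P''=-h_P$ with endpoint values $\ell_i$ and $\ell_{i+1}$. From \eqref{eq:di} and $\Per(P)=\int_\T h_P\dd\theta$, we get
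\[
 |P^*|=\sum_{i=1}^n\frac{\sin\omega_i\cos\omega_i}{\ell_i\ell_{i+1}},\qquad
 \frac{\Per(P)}2=\sum_{i=1}^n\frac{\ell_i+\ell_{i+1}}2\tan\omega_i\geq\sum_{i=1}^n\sqrt{\ell_i\ell_{i+1}}\,\tan\omega_i.
\]
H\"older's inequality gives
\[
 |P^*|^{1/3}\Bigl(\frac{\Per(P)}2\Bigr)^{2/3}\geq\sum_{i=1}^nf(\omega_i),\qquad\text{where }f(t)=\frac{\sin t}{(\cos t)^{1/3}}.
\]
We have $f(0)=0$ and $f''(t)=\frac49(\sin t)^3(\cos t)^{-7/3}$, so $f$ is strictly convex on $[0,\pi/2)$. Append $N-n$ zeros to the numbers $\omega_i$. Jensen's inequality then gives $\sum f(\omega_i)\geq Nf(\omega)$.

All these inequalities are equalities for $R$. If they are equalities for $P$, then $n=N$, every $\omega_i$ equals $\omega$, and all the $\ell_i$ are equal. Thus $P$ is a regular $N$-gon.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perimeter}]
Since the perimeters agree, Lemma \ref{lem:perimeter} gives $|P^*|\geq|R^*|$. Apply Theorem \ref{thm:polar} to the dilate of $P$ whose polar area is $|R^*|$. By \eqref{eq:affine},
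\[
 \lambda_p[P]\geq\Bigl(\frac{|P^*|}{|R^*|}\Bigr)^{\frac{p+4}{p+1}}\lambda_p[R]\geq\lambda_p[R].
\]
If $\lambda_p[P]=\lambda_p[R]$, then $|P^*|=|R^*|$. By Lemma \ref{lem:perimeter}, $P$ is then a regular $N$-gon with the same perimeter as $R$.
\end{proof}

\begin{remark}
The proofs use the dimension in two ways. The area is a quadratic form in the support function, which is what allows nonconvex paths. Also, neighboring arcs in Lemma \ref{lem:arcs} meet at a single point, so their affine copies can always be joined. Neither fact holds in dimensions three and higher, and this paper does not settle Le's simplex conjecture \cite[Conjecture 1.5]{Le} in those dimensions.
\end{remark}

\end{document}
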